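\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\title[No temporal DLT for a.e. rotation: a short proof]
{A short proof that almost every rotation has no temporal
distributional limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat and Sarig proved that the ergodic sums of a piecewise smooth
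function of mean zero obey no temporal distributional limit theorem, for
almost every rotation and almost every starting point. Fr\"uhwirth and Hauke
extended this to every starting point. We give a short elementary proof of
both results, which uses neither continued fractions nor any theorem of metric
Diophantine approximation. It also covers all functions of bounded variation
that have a jump.
\end{abstract}

\maketitle

\section{Introduction and statement of main result}

\subsection{Background}
Let $\T:=\R/\Z$. Given $f:\T\to\R$, an angle $\alpha$ and a point $x\in\T$, put
\[
S_n=S_n(\alpha,x):=\sum_{k=0}^{n-1}f(x+k\alpha).
\]
These sums satisfy a \emph{temporal distributional limit theorem (TDLT)} on the
orbit of $x$ if one can find $A_N\in\R$, $B_N\to\infty$ and a non-constant real
random variable $Y$ for which
\begin{equation}\label{TDLT}
\frac{S_n-A_N}{B_N}\xrightarrow[N\to\infty]{\text{dist}}Y,
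\qquad n\sim\mathrm U(1,\ldots,N).
\end{equation}
Only the time $n$ is random here, and $A_N,B_N,Y$ may depend on $f,\alpha,x$.

Beck \cite{Beck} found such limit theorems, with Gaussian $Y$, when $\alpha$ is
a quadratic irrational. Bromberg and Ulcigrai \cite{BU} obtained them for all
badly approximable $\alpha$ and suitable step functions. A typical angle behaves
differently. Following \cite{DS}, call $f$ \emph{piecewise smooth} if it is
$C^1$ outside a finite set $\fS\subset\T$, and $f'$ coincides outside $\fS$ with
a function of bounded variation on $\T$.

\begin{thm}[Dolgopyat \& Sarig \cite{DS}]\label{ThDS}
If $f$ is piecewise smooth and $\int_\T f=0$, then for a.e.
$(\alpha,x)\in\T\times\T$ the sums $S_n(\alpha,x)$ satisfy no TDLT.
\end{thm}

The proof in \cite{DS} rests on a Khintchine theorem with restricted
denominators, established there by quasi-independence estimates for continued
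fraction cylinders, and on the Diamond--Vaaler law for trimmed sums of partial
quotients \cite{DV}. A different proof for $f(x)=\{x\}-\frac12$ is given in
\cite{DSq}.

Fr\"uhwirth and Hauke \cite{FH} showed that for a.e. $\alpha$ the conclusion
holds for \emph{every} $x$. They take the Diophantine input from the theorems of
Duffin--Schaeffer \cite{DuSc}, Gallagher \cite{Gal}, Diamond--Vaaler and
Khintchine--L\'evy. They then split $f$ into a sawtooth and indicators of
intervals, and compute the scaling limits of the sums of each piece.

\subsection{Main result}
We prove the following statement from first principles.

\begin{thm}\label{ThMain}
Suppose $f:\T\to\R$ has mean zero, and that either
\begin{enumerate}[(a)]
\item $f$ is piecewise smooth, or
\item $f$ has bounded variation and a jump, that is,
$f(\beta+)\ne f(\beta-)$ for some $\beta\in\T$.
\end{enumerate}
Then there is a set $\cA\subset\T$ of full measure such that for every
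$\alpha\in\cA$ and every $x\in\T$, the sums $S_n(\alpha,x)$ satisfy no TDLT.
\end{thm}

Case (a) is the theorem of \cite{FH}. It implies Theorem \ref{ThDS}, since
$\cA\times\T$ has full measure. Case (b), which is not treated in these papers,
needs no additional argument. The tools we use are all from textbooks:
Parseval's identity, M\"obius inversion, the Arzel\`a--Ascoli theorem and the
convergence of types theorem.

\subsection{The structure of the proof}
To a reduced fraction $p/q\in(0,1)$ we attach the number
\begin{equation}\label{sigma}
\sigma(p/q):=\Biggl(\sum_{m=1}^{q-1}\frac1{m^2\|mp/q\|^2}\Biggr)^{1/2}.
\end{equation}
The term $m=1$ shows that $\sigma(p/q)\ge2$. The proof has three steps.
\begin{enumerate}[(1)]
\item If $f$ has no jump, the sums are bounded for a.e. $\alpha$. If it has one,
then $q|\wh f(q)|$ is bounded away from zero on a set $\cN\subset\N$ of positive
lower density (\S\ref{ScRed}).
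\item Almost every $\alpha$ can be written as
$\alpha=\frac pq+\frac1{aq^2}$ with $q\in\cN$ and with $a/\sigma(p/q)$
arbitrarily large (\S\ref{ScMetric}).
\item For such $\alpha$, up to a constant and a negligible error, $S_n/a$ is a
periodic function of $n/(aq)$. This is incompatible with \eqref{TDLT}
(\S\ref{ScProof}).
\end{enumerate}

The plan of using exceptionally good approximations, with denominators in a set
of positive density where $\wh f$ is large, is due to Dolgopyat and Sarig
\cite{DS}. The idea of ruling out a TDLT at every $x$ by comparing limit laws of
the form $G(tU)$, with $U$ uniform, is taken from Fr\"uhwirth and Hauke
\cite{FH}. For the sawtooth, a family of subsequential limit laws appears
earlier in \cite{DSq}.

The main simplification is to use $\sigma$ in place of the sum of the partial
quotients. It serves two purposes. It bounds the temporal standard deviation of
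the sums over the rotation by $p/q$, at every starting point (Lemma
\ref{LmRat}). It also controls how close $p/q$ can be to a simpler fraction
(Lemma \ref{LmSep}). The second fact makes the intervals in step (2)
\emph{disjoint}, so their lengths can be added and no Borel--Cantelli lemma is
needed. (Disjointness is exploited in a different way in Sullivan's proof of
Khintchine's theorem \cite{Sul}.) In step (3), periodicity lets us tell the
limit laws apart without computing them.

\subsection{Notation}
We write $e(y):=e^{2\pi iy}$ and $\|y\|:=\dist(y,\Z)$, so that
$|1-e(y)|\ge4\|y\|$. Fourier coefficients are $\wh f(m):=\int_0^1f(y)e(-my)\,dy$.
The variation of a function on an interval $I$ is $\var_I$, and $V$ is the total
variation of $f$ on $\T$. Lebesgue measure is $\mes$, and the lower density of
$\cN\subset\N$ is $d(\cN):=\liminf\frac1Q\Card(\cN\cap[1,Q])$. The notation
$n\sim\mathrm U(1,\ldots,N)$ means that $n$ is uniform on $\{1,\ldots,N\}$, and
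$U$ is a random variable uniform on $[0,1]$. We write $u=v\pm c$ for
$|u-v|\le c$. A \emph{fraction} always means a reduced fraction $p/q$ with
$0<p<q$.

\section{Reduction to functions with many large Fourier coefficients}
\label{ScRed}

A piecewise smooth function has bounded variation, so the two propositions below
cover all cases of Theorem \ref{ThMain}. Both are classical (for the first, see
\cite{DSq}; the second is a form of Wiener's lemma), and we include the proofs.

\begin{prop}\label{PrNoJump}
If $f$ is piecewise smooth, has mean zero and has no jump, then for a.e.
$\alpha$ the sequence $S_n(\alpha,x)$ is bounded for every $x$.
\end{prop}

\begin{proof}
An irrational orbit visits each point of $\fS$ at most once, so we may redefine
$f$ on $\fS$ and assume that it is continuous. Since $f'$ has bounded variation,
$\wh f(m)=O(m^{-2})$. Thus $f$ is the sum of its Fourier series, and summing
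geometric progressions gives
\[
|S_n(\alpha,x)|\le\sum_{m\ne0}\frac{|\wh f(m)|}{2\|m\alpha\|}
\le\text{const}\sum_{m\ge1}\frac1{m^2\|m\alpha\|}.
\]
The series $\sum_{m\ge1}(m^2\|m\alpha\|)^{-2/3}$ has a finite integral over
$\alpha\in[0,1]$, so it converges a.e. Wherever it converges, so does
$\sum_{m\ge1}(m^2\|m\alpha\|)^{-1}$.
\end{proof}

If $S_n$ is bounded and $B_N\to\infty$, then the values of $(S_n-A_N)/B_N$ lie
in an interval whose length tends to zero, so any limit in \eqref{TDLT} is
constant. This proves Theorem \ref{ThMain} for functions without jumps.

\begin{prop}\label{PrJump}
If $f$ has bounded variation and a jump, then there is $\cN\subset\N$ with
$d(\cN)>0$ and $\inf_{q\in\cN}q|\wh f(q)|>0$.
\end{prop}

\begin{proof}
Let $\nu$ be the signed measure $df$. Its atoms are the jumps of $f$, and
$|\wh\nu(q)|=2\pi q|\wh f(q)|\le V$ for $q\ge1$. By bounded convergence,
\[
\frac1Q\sum_{q=1}^Q|\wh\nu(q)|^2
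=\iint\frac1Q\sum_{q=1}^Qe\bigl(q(y-z)\bigr)\,d\nu(y)\,d\nu(z)
\xrightarrow[Q\to\infty]{}J,
\]
where $J:=\sum_\beta\nu(\{\beta\})^2>0$. Hence
$\cN:=\{q\in\N:|\wh\nu(q)|^2\ge J/2\}$ has lower density at least $J/(2V^2)$.
\end{proof}

\section{Almost every angle belongs to $\cA(\cN)$}\label{ScMetric}

\subsection{Statement and plan of proof}
For $\cN\subset\N$, let $\cA(\cN)$ be the set of $\alpha\in(0,1)$ such that for
every $\eps>0$ there is a fraction $p/q$ with
\begin{equation}\label{approx}
q\in\cN\qquad\text{and}\qquad
0<\alpha-\frac pq<\frac{\eps}{q^2\sigma(p/q)}.
\end{equation}

\begin{thm}\label{ThMetric}
If $d(\cN)>0$, then $\cA(\cN)$ has full measure in $(0,1)$.
\end{thm}

We need three lemmas. They say that there are many fractions, that few of them
have large $\sigma$, and that the remaining ones are far apart.

\begin{lem}\label{LmMany}
If $d(\cN)>0$, then there are $\delta>0$ and $\cN'\subset\cN$ with $d(\cN')>0$
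as follows. If $I\subset[0,1]$ is a finite union of intervals, then for all
large $q\in\cN'$ it contains at least $\delta q\mes(I)$ fractions with
denominator $q$.
\end{lem}

\begin{lem}\label{LmFew}
For $q\ge2$ and $L>0$, at most $4q(1+\ln q)/L$ fractions with denominator $q$
have $\sigma(p/q)>L$.
\end{lem}

\begin{lem}\label{LmSep}
If $p/q\ne p'/q'$ are fractions and $q'\le q$, then
\[
\Bigl|\frac pq-\frac{p'}{q'}\Bigr|\ge\frac1{q'^2\sigma(p/q)}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{ThMetric} given Lemmas
\ref{LmMany}--\ref{LmSep}]
Fix $0<\eps\le1$, and let $E$ be the compact set of those $\alpha\in[0,1]$ for
which \eqref{approx} has no solution. It is enough to show that $\mes(E)=0$,
since we can then take the union over $\eps=1,\frac12,\frac13,\ldots$

Suppose $\mes(E)>0$. Take $\delta,\cN'$ from Lemma \ref{LmMany}, and put
$K:=9/(\delta\mes(E))$. For $\eta>0$, the set
\[
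E_\eta:=\{y\in[0,1]:\dist(y,E)<\eta\}
\]
is a finite union of intervals containing $E$. So there is $q_0>1/\eta$ such
that for every $q\in\cN'$ with $q\ge q_0$, it contains at least $9q/K$ fractions
with denominator $q$.

Let $Q\ge3$ and $L:=K\ln Q$. Call a fraction $p/q$ \emph{good} if
\[
q\in\cN'\cap[q_0,Q],\qquad p/q\in E_\eta,\qquad \sigma(p/q)\le L.
\]
For each $q\le Q$ the last condition excludes at most $8q/K$ fractions, by Lemma
\ref{LmFew}. So every $q\in\cN'\cap[q_0,Q]$ is the denominator of at least $q/K$
good fractions. To each good fraction attach the interval
\[
\Bigl(\frac pq,\ \frac pq+\frac{\eps}{q^2L}\Bigr).
\]
These intervals miss $E$, because their points satisfy \eqref{approx}. They lie
in $E_{2\eta}$, because their lengths are at most $1/q<\eta$. They are pairwise
disjoint: if $p/q\ne p'/q'$ are good and $q'\le q$, then by Lemma \ref{LmSep}
the left endpoints are at least $1/(q'^2L)$ apart, and neither interval is
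longer than that. Adding up the lengths,
\[
\mes(E_{2\eta}\setminus E)
\ge\sum_{q\in\cN'\cap[q_0,Q]}\frac qK\cdot\frac{\eps}{q^2L}
=\frac{\eps}{K^2}\cdot\frac1{\ln Q}\sum_{q\in\cN'\cap[q_0,Q]}\frac1q .
\]
Letting $Q\to\infty$ and summing by parts, we get
\[
\mes(E_{2\eta}\setminus E)\ge\eps\,d(\cN')/K^2.
\]
The right side is positive and independent of $\eta$. The left side tends to
zero as $\eta\to0$, because $E$ is closed. This is a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{LmMany}}
Let $\varphi$ and $\mu$ be the functions of Euler and M\"obius. Euler's product
formula gives
\[
0\le\ln\frac q{\varphi(q)}\le\sum_{j\mid q,\ j\ge2}\frac1{j-1},
\]
and the average of the right side over $1\le q\le Q$ is at most
$\sum_{j\ge2}\frac1{j(j-1)}=1$. So for $0<\delta<\frac12$, the set
$\{q:\varphi(q)<2\delta q\}$ has upper density at most $1/\ln\frac1{2\delta}$.
Choose $\delta$ so that this is less than $d(\cN)$. Then
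$\cN':=\{q\in\cN:\varphi(q)\ge2\delta q\}$ has positive lower density.

By M\"obius inversion, the number of fractions in $I$ with denominator $q\ge2$
is
\[
\sum_{j\mid q}\mu(j)\Bigl(\frac qj\mes(I)+O_I(1)\Bigr)
=\varphi(q)\mes(I)+O_I(\sqrt q),
\]
as $q$ has at most $2\sqrt q$ divisors. The lemma follows. \qed

\subsection{Proof of Lemma \ref{LmFew}}
Let $h_m(y):=\min\{1,(Lmy)^{-2}\}$ for $y>0$. This function is non-increasing,
and $\int_0^\infty h_m=2/(Lm)$. If $\sigma(p/q)>L$, then
\[
\sum_{m=1}^{q-1}h_m(\|mp/q\|)\ge\min\{1,\sigma(p/q)^2/L^2\}=1.
\]
Fix $0<m<q$ and let $d:=\gcd(m,q)$. As $p/q$ runs over the fractions with
denominator $q$, the number $\|mp/q\|$ takes only values $jd/q$ with $j\ge1$,
each at most $2d$ times. Therefore
\[
\sum_ph_m(\|mp/q\|)\le2d\sum_{j\ge1}h_m(jd/q)
\le2q\int_0^\infty h_m=\frac{4q}{Lm}.
\]
Now sum over $m$. \qed

\subsection{Proof of Lemma \ref{LmSep}}
If $q'=q$, the distance is at least $1/q$, which is more than we need. If
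$q'<q$, then the term $m=q'$ in \eqref{sigma} gives
\[
q'^2\,|p/q-p'/q'|\ge q'\|q'p/q\|\ge1/\sigma(p/q).\qed
\]

\section{Proof of Theorem \ref{ThMain}}\label{ScProof}

By \S\ref{ScRed}, we may assume that $f$ has bounded variation, mean zero and a
jump. Take $\cN$ from Proposition \ref{PrJump}. The set $\cA:=\cA(\cN)$ has full
measure by Theorem \ref{ThMetric}.

Say that a random variable $Z'$ has the same \emph{type} as $Z$ if it is
distributed as $uZ+v$ for some $u>0$ and $v\in\R$. The rest of the proof has two
parts.

\begin{thm}\label{ThLimit}
Let $\alpha\in\cA$ and $x\in\T$. There are a non-constant continuous
$1$-periodic function $G:\R\to\R$ and sequences $q_k\in\N$, $a_k\to\infty$,
$C_k\in\R$ such that for every $t\in[1,2]$, with
$N_k(t):=q_k\lfloor ta_k\rfloor$,
\[
\frac{S_n(\alpha,x)-C_k}{a_k}\xrightarrow[k\to\infty]{\text{\rm dist}}G(tU),
\qquad n\sim\mathrm U(1,\ldots,N_k(t)).
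\]
\end{thm}

\begin{thm}\label{ThTypes}
If $G:\R\to\R$ is continuous, $1$-periodic and non-constant, then the random
variables $G(tU)$, $1\le t\le2$, are non-constant and are not all of the same
type.
\end{thm}

\begin{proof}[Proof of Theorem \ref{ThMain} given Theorems \ref{ThLimit} and
\ref{ThTypes}]
The convergence of types theorem \cite[Theorem 14.2]{Bil} states that if
$X_k\to Y$ and $u_kX_k+v_k\to Z$ in distribution, where $u_k>0$ and $Y,Z$ are
non-constant, then $Z$ has the same type as $Y$. Suppose \eqref{TDLT} holds for
some $\alpha\in\cA$ and $x\in\T$. Comparing it with Theorem \ref{ThLimit} along
$N_k(t)\to\infty$, we see that every $G(tU)$, $1\le t\le2$, has the type of $Y$.
This contradicts Theorem \ref{ThTypes}.
\end{proof}

\subsection{Preliminaries}
Fix $x\in\T$ and a fraction $p/q$, and define
\[
g_q(y):=\sum_{j=0}^{q-1}f\Bigl(x+\frac{j+y}q\Bigr),\qquad
G_q(y):=\int_0^yg_q(z)\,dz.
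\]
The function $g_q$ is $1$-periodic, has mean zero, and $\var_{[0,1]}g_q\le V$.
Hence $|g_q|\le V$. So $G_q$ is $1$-periodic and $V$-Lipschitz, and $G_q(0)=0$.
Moreover,
\[
\wh g_q(1)=\int_0^qf(x+y/q)\,e(-y)\,dy=q\,e(qx)\wh f(q),
\]
and therefore
\begin{equation}\label{Ghat}
|\wh G_q(1)|=q|\wh f(q)|/2\pi.
\end{equation}

The first lemma splits $S_n$ into a slow part and a sum over the rational
rotation. The second shows that the latter typically fluctuates by
$O(\sigma(p/q))$.

\begin{lem}\label{LmSplit}
Suppose $\alpha=\frac pq+\frac1{aq^2}$ with $a>0$. For all integers
$0\le\ell\le2a-1$ and $0\le r<q$,
\[
S_{\ell q+r}(\alpha,x)=aG_q(\ell/a)+S_r(p/q,x)\pm4V.
\]
\end{lem}

\begin{proof}
For $0\le j<q$, let $F_j(y):=f\bigl(x+\frac{jp+y}q\bigr)$. Since $jp$ runs over
all residues mod $q$, we have $\sum_jF_j=g_q$ and $\sum_j\var_{[0,2]}F_j=2V$.
Also $f(x+(iq+j)\alpha)=F_j\bigl(\frac{i+j/q}a\bigr)$, so
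\[
S_{\ell q+r}(\alpha,x)
=\sum_{j=0}^{q-1}\sum_{i=0}^{\ell-1}F_j\Bigl(\frac{i+j/q}a\Bigr)
+\sum_{j=0}^{r-1}F_j\Bigl(\frac{\ell+j/q}a\Bigr).
\]
All the arguments lie in $[0,2]$. The sum over $i$ is a Riemann sum: its $i$-th
term differs from $a\int_{i/a}^{(i+1)/a}F_j$ by at most
$\var_{[i/a,(i+1)/a]}F_j$. So the double sum equals $aG_q(\ell/a)\pm2V$. In the
last sum, the $j$-th term is $F_j(0)\pm\var_{[0,2]}F_j$. So that sum equals
$S_r(p/q,x)\pm2V$.
\end{proof}

\begin{lem}\label{LmRat}
There are real numbers $W_0,\ldots,W_{q-1}$ such that
\[
S_r(p/q,x)=W_r-W_0\pm V\quad(0\le r<q),\qquad
\frac1q\sum_{r=0}^{q-1}W_r^2\le V^2\sigma(p/q)^2.
\]
\end{lem}

\begin{proof}
Let $u_j:=f(x+j/q)$, and expand $u_j=\sum_{m=0}^{q-1}c_me(mj/q)$ on $\Z/q\Z$.
Then $|c_0|=|g_q(0)|/q\le V/q$. For $0<m<q$,
\[
\bigl|(1-e(-m/q))\,c_m\bigr|
=\Bigl|\frac1q\sum_{j=0}^{q-1}(u_j-u_{j-1})\,e(-mj/q)\Bigr|\le\frac Vq,
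\]
so $|c_m|\le V/(4\min\{m,q-m\})$. Summing geometric progressions, we find
$S_r(p/q,x)=\sum_{j<r}u_{jp}=rc_0+W_r-W_0$, where
\[
W_r:=\sum_{m=1}^{q-1}\frac{c_m}{e(mp/q)-1}\,e(mpr/q).
\]
Here $|rc_0|\le V$, and $W_r$ is real because the terms $m$ and $q-m$ are
conjugate. As $\gcd(p,q)=1$, the characters $r\mapsto e(mpr/q)$ are distinct. By
Parseval's identity and the symmetry $m\leftrightarrow q-m$,
\[
\frac1q\sum_{r=0}^{q-1}W_r^2
=\sum_{m=1}^{q-1}\frac{|c_m|^2}{|e(mp/q)-1|^2}
\le\frac{2V^2}{256}\sum_{m=1}^{q-1}\frac1{m^2\|mp/q\|^2}
\le V^2\sigma(p/q)^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{ThLimit}}
By the definition of $\cA$, there are fractions $p_k/q_k$ and real numbers
$a_k>0$ with
\[
q_k\in\cN,\qquad\alpha=\frac{p_k}{q_k}+\frac1{a_kq_k^2},\qquad
\frac{\sigma(p_k/q_k)}{a_k}\to0.
\]
In particular $a_k\to\infty$. By the Arzel\`a--Ascoli theorem, we may pass to a
subsequence along which $G_{q_k}$ converges uniformly to a continuous
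$1$-periodic function $G$. By \eqref{Ghat} and the choice of $\cN$, we have
$\wh G(1)\ne0$, so $G$ is not constant.

Let $W_r^{(k)}$ be the numbers given by Lemma \ref{LmRat} for $p_k/q_k$, and put
$C_k:=-W_0^{(k)}$. Fix $t\in[1,2]$. We may sample $n$ from
$\{0,\ldots,N_k(t)-1\}$ instead of $\{1,\ldots,N_k(t)\}$, since this changes
probabilities by at most $1/N_k(t)$. Then $n=\ell q_k+r$, where
$\ell\sim\mathrm U(0,\ldots,\lfloor ta_k\rfloor-1)$ and
$r\sim\mathrm U(0,\ldots,q_k-1)$. By Lemmas \ref{LmSplit} and \ref{LmRat},
\[
\frac{S_n(\alpha,x)-C_k}{a_k}
=G_{q_k}\Bigl(\frac\ell{a_k}\Bigr)+\frac{W_r^{(k)}}{a_k}\pm\frac{5V}{a_k}.
\]
Since $\ell/a_k\to tU$ in distribution, the first term on the right converges in
distribution to $G(tU)$. The second has $L^2$-norm at most
$V\sigma(p_k/q_k)/a_k\to0$, and the error $5V/a_k$ also tends to zero. \qed

\subsection{Proof of Theorem \ref{ThTypes}}
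For $t\ge1$ the interval $[0,t]$ contains a full period, so the law of $G(tU)$
has support $[\min G,\max G]$. This interval is non-degenerate and does not
depend on $t$. The only increasing affine map of it onto itself is the identity.
So if the variables $G(tU)$, $1\le t\le2$, all had the same type, they would all
have the same law, and hence the same mean $c$. That is,
\[
\int_0^tG(y)\,dy=ct\qquad(1\le t\le2).
\]
Differentiating, we get $G\equiv c$ on $[1,2]$, and so on all of $\R$, contrary
to our assumption. \qed

\end{document}
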